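# Harish-Chandra modules on stable polar representations without the simplicity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellamy, Nevins and Stafford proved that the Harish-Chandra module on a visible stable polar representation is a minimal extension, provided that the associated spherical Cherednik algebra is simple. We prove a theorem that contains theirs and assumes neither simplicity nor visibility: a projective admissible $D$-module without torsion quotients is always injective and torsion-free. We deduce exact criteria, for each central character, for the Harish-Chandra module to be a minimal extension, projective, or semisimple. We also settle their nearby cycles conjecture. It holds after a twist by a sign character, and is false in general without the twist.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected complex reductive group. Let $V\ne0$ be a stable polar representation [DK], with Cartan subspace $\mathfrak h$ of dimension $n$, centraliser $Z=Z_G(\mathfrak h)$ and Weyl group $W$. Put
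$$D=D(V),\qquad C=\mathbb C[V]^G=\mathbb C[\mathfrak h]^W,\qquad E=(\operatorname{Sym}V)^G=\mathbb C[\mathfrak h^*]^W .$$
Let $\delta\in C$ be the discriminant and $V_{\rm reg}=\{\delta\neq0\}$. Let $\mathfrak m_\lambda\subset E$ be the maximal ideal of $\lambda\in\mathfrak h^*$. Let $\tau:\mathfrak g\to D$ be the differential of the action. For a character $\chi$ of $\mathfrak g$, put $\tau_\chi=\tau-\chi$ and $\mathfrak g_\chi=\tau_\chi(\mathfrak g)$.

A $D$-module is *monodromic* if the action of $\mathfrak g$ through $\tau_\chi$ integrates to a rational action of $G$. It is *admissible* if it is also finitely generated and locally finite over $E$. Admissible modules form a category $\mathcal C=\bigoplus_{\lambda\in\mathfrak h^*/W}\mathcal C_\lambda$, where $\mathfrak m_\lambda$ acts locally nilpotently on $\mathcal C_\lambda$.

*Torsion* means that each element is killed by a power of $\delta$. In $\mathcal C$ this is the same as $\mathbb C[V]$-torsion, by Lemma 1. A *minimal extension* is a holonomic module with no nonzero torsion submodule or quotient.

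When discussing radial parts we take $\chi=\sum\varsigma_i\,d\theta_i$, where $\varsigma_i\in\mathbb C$ and the $\theta_i$ are the weights of the irreducible factors of $\delta$. By [BLNS] there is then a radial parts map
$$\operatorname{rad}:D^G\to A=A_\kappa(W)$$
to a spherical rational Cherednik algebra. Let $R$ be its image; we do not assume that $R=A$. Put
$$\mathcal M=D/(D\mathfrak g_\chi+D\ker\operatorname{rad}),\qquad \mathcal G_\lambda=\mathcal M\otimes_R R/R\mathfrak m_\lambda,\qquad \widetilde{\mathcal G}_\lambda=D/(D\mathfrak g_\chi+D\mathfrak m_\lambda).$$
Let $\mathcal O(R)=\bigoplus\mathcal O_\lambda(R)$ be the category of finitely generated $R$-modules that are locally finite over $E$. The spherical and Hecke algebras of the stabiliser $W_\lambda$ are written $A_\kappa(W_\lambda)$ and $\mathcal H_q(W_\lambda)$.

### 1.2. Previous results

Building on [HK], [Se] and [LS], Bellamy, Nevins and Stafford [BNS, Theorems 1.10, 1.12, 1.15] proved the following, **assuming that $V$ is visible and $A$ is simple** (so that $R=A$).

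* If $\mathcal P\in\mathcal O(R)$ is projective, then $\mathcal M\otimes_R\mathcal P$ is a minimal extension and is projective in $\mathcal C$. This applies to $\mathcal G_\lambda$.
* These modules are injective if the spherical algebra for $-\varsigma$ is also simple.
* $\mathcal G_\lambda$ is semisimple if and only if $\mathcal H_q(W_\lambda)$ is.

For visible $V$ with $R=A$, they also showed that $\mathcal G_\lambda$ has a nonzero torsion quotient if $A_\kappa(W_\lambda)$ is not simple, and they proved the semisimplicity criterion at $\lambda=0$.

Grinberg [Gr] showed that, for $V$ visible or of rank one, the Fourier transform of the nearby cycle sheaf of the quotient map is an intersection complex. Grinberg, Vilonen and Xue [GVX] treated rank one coefficients. Conjecture 12.6 of [BNS] says that Grinberg's complex corresponds to $\mathcal G_0$ when $\varsigma=0$, $V$ is visible and $A$ is simple.

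For graded Lie algebras, Liu, Tsai, Vilonen and Xue [LTVX] proved that the nearby cycle sheaves of nil-supercuspidal data are projective and injective. Their proof uses Lusztig–Yun theory. Their result overlaps Theorem C(1) below in the case of untwisted gradings with finite generic stabiliser.

### 1.3. New results

Throughout, $V$ is an arbitrary stable polar representation.

**Theorem A.** *For any $\chi$ and any $N\in\mathcal C$, the following are equivalent:*

1. *$N$ is projective in $\mathcal C$ and has no nonzero torsion quotient;*
2. *$N$ is injective in $\mathcal C$ and is torsion-free.*

*Call such modules* **big**. *Big modules are holonomic, hence are minimal extensions. Every torsion-free object of $\mathcal C$ embeds in a big module. Every object with no nonzero torsion quotient is a quotient of a big module.*

**Theorem B.**

1. *Let $\mathcal P\in\mathcal O(R)$ be projective. Then $\mathcal M\otimes_R\mathcal P$ is a minimal extension if and only if $\mathcal P$ has no nonzero torsion quotient. In that case it is big.*
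2. *For each $\lambda$ the following are equivalent:*
   * (a) *$A_\kappa(W_\lambda)$ is simple;*
   * (b) *$\mathcal G_\lambda$ has no nonzero torsion quotient;*
   * (c) *$\mathcal G_\lambda$ is a minimal extension;*
   * (d) *$\mathcal G_\lambda$ is projective in $\mathcal C$;*
   * (e) *$\mathcal G_\lambda$ is big.*
3. *For each $\lambda$, the module $\mathcal G_\lambda$ is semisimple if and only if $\mathcal H_q(W_\lambda)$ is.*

If $A$ is simple, then $\mathcal O(R)$ has no nonzero torsion objects. So Theorem B contains the three results of [BNS] listed above, without visibility and without the second simplicity assumption. Part (1) also applies when $A$ is not simple, for example to the projective cover of a torsion-free simple module.

For symmetric spaces we determine exactly when the conclusion of Sekiguchi's conjecture [Se, Conjecture 7.2] holds. A symmetric pair is *robust* if, on each simple factor, the numbers $k_\alpha=\frac12(\dim\tilde{\mathfrak g}^\alpha+\dim\tilde{\mathfrak g}^{2\alpha})$, for $\alpha$ an indivisible restricted root, are all at most $1$ or are all integers. The case where the whole pair is robust is [BNS, Theorem 1.2].

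**Corollary.** *Let $V$ be any symmetric space and let $\varsigma=0$. Then $\widetilde{\mathcal G}_\lambda$ is a minimal extension if and only if the centraliser of $\lambda$ is a robust symmetric pair.*

Now let $\mu\in\mathfrak h^*_{\rm reg}$. By Fourier transform, a module $K\in\mathcal C_\mu$ is a $D$-module on $V^*$ supported on the orbit $G\mu$. Take the nearby cycles at $t=0$ of its dilates, which are supported on the orbits $tG\mu$. Regard the result again as a $D$-module on $V$, and call it $\operatorname{Sp}(K)$.

For $\chi=0$, let $K_\sigma$ be the direct image of the local system on $G\mu$ given by a representation $\sigma$ of $Z/Z^\circ$. By [Ka] and [Br], $\operatorname{Sp}(K_\sigma)$ corresponds to the Fourier transform of the topological nearby cycles. The case $\sigma=1$ is Grinberg's complex.

**Theorem C.**

1. *$\operatorname{Sp}(K)$ is big, for every $\chi$ and every $K\in\mathcal C_\mu$.*
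2. *$\mathcal G_0\cong\operatorname{Sp}(\widetilde{\mathcal G}_\mu)$ if and only if $A$ is simple.*
3. *Let $\varsigma=0$ and $\varepsilon=\det_V|_Z:Z\to\{\pm1\}$. Then $\widetilde{\mathcal G}_\mu\cong K_\varepsilon$. Moreover, $\mathcal G_0\cong\operatorname{Sp}(K_1)$ if and only if $A$ is simple and $\varepsilon=1$.*

Thus the conjecture of [BNS] is true whenever $G$ acts through $SL(V)$, which includes symmetric spaces and the cyclic quiver representations of [BNS]. It is also true when $Z$ is finite or connected. Section 6 gives a counterexample to the general statement.

The proof of Theorem A describes one module in two ways. As a module of formal eigenfunctions along a regular orbit, it is injective. As the top local cohomology, with respect to $E$, of a module supported on that orbit, it is projective. Theorems A and B(2) are modelled on results for Cherednik algebras in [GGOR, §5] and [Lo], but are proved directly.

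## 2. Preliminaries

### 2.1. Geometry

We use the following facts from [DK], [Gr, §2.3] and [BLNS, Corollary 6.9].

* $V=\mathfrak h\oplus\mathfrak g\mathfrak h$. The dual $V^*$ is stable polar, with Cartan subspace $\mathfrak h^*=(\mathfrak g\mathfrak h)^\perp$ and with the same $Z$ and $W$.
* The map $G/Z\times\mathfrak h_{\rm reg}\to V_{\rm reg}$ is a Galois covering with group $W$. The same holds for $V^*$.

Thus both quotient maps are smooth on the regular loci, with single closed orbits as fibres. In particular,
$$\{dp(\xi):p\in E\}=\mathfrak h\qquad\text{for }\xi\in\mathfrak h^*_{\rm reg}.\tag{1}$$
Write $\delta'\in E$ for the discriminant of $V^*$.

Fix $v\in\mathfrak h_{\rm reg}$, with maximal ideal $\mathfrak n\subset C$ and orbit $O=Gv\cong G/Z$. The ideal of $O$ is generated by $\mathfrak n$. Monodromic $D(O)$-modules correspond to rational representations of the reductive group $Z$ on which $\mathfrak z$ acts by a prescribed character. They form a semisimple category with finitely many simple objects.

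### 2.2. Conventions

For right modules, $x\in\mathfrak g$ acts by $-\tau_\chi(x)$. Transposition exchanges left and right modules. The Fourier isomorphism $D(V)\cong D(V^*)$ exchanges $C$ and $E$. Both preserve monodromicity after a change of $\chi$. So every result proved for all $(V,\chi)$ has *mirror versions* under these two symmetries.

For a monodromic module $N$ and an irreducible $G$-module $U$, the isotypic component $N[U]$ is a $D^G$-module. A star denotes the full linear dual. The $G$-finite dual
$$N^\circ=\bigoplus_U N[U]^*$$
is a monodromic module on the opposite side.

Elements of $C$ and of $E$ act locally ad-nilpotently on $D$, so they generate Ore sets. Hence the Čech complex gives each local cohomology group $H^i_{\mathfrak m_\lambda}(N)$ the structure of a monodromic $D$-module. We write $\operatorname{Ind}\mathcal C$ for the category of unions of admissible modules.

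### 2.3. Three lemmas

**Lemma 1** (cf. [BNS, §5]). *For $N\in\mathcal C$, the module $N[\delta^{-1}]$ is a vector bundle with flat connection on $V_{\rm reg}$. Hence $N\mapsto N/\mathfrak nN$ is exact on $\operatorname{Ind}\mathcal C$ and kills exactly the torsion modules.*

*Proof.* Generate $N$ by a finite-dimensional subspace stable under $\mathfrak g$ and $E$. Then each point $(x,\xi)$ of the characteristic variety satisfies $\xi\perp\mathfrak gx$, and $p(\xi)=0$ for all $p\in\mathfrak m_0$. For $x\in\mathfrak h_{\rm reg}$, the first condition gives $\xi\in\mathfrak h^*$. The second then gives $\xi=0$. ∎

**Lemma 2.** *For a left or right $D^G$-module $Y$, the following are equivalent:*

* *$Y$ is killed by a nonzero element of $C$;*
* *$Y$ is killed by a power of $\delta$;*
* *$Y$ is killed by a nonzero element of $E$;*
* *$Y$ is killed by a power of $\delta'$.*

*We then call $Y$* **small**. *If $\mathfrak m_\lambda$ acts locally nilpotently on $Y$, and $Y$ is killed by a nonzero element of the $\mathfrak m_\lambda$-adic completion $\widehat E$, then $Y$ is small.*

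*Proof.* Let $0\neq c\in C$ kill $Y$, and let $c_r$ be its top homogeneous component, of degree $r$. For $p\in E$, the element $\operatorname{ad}(p)^r(c)$ also kills $Y$. By the Leibniz rule it is the constant coefficient operator
$$\xi\mapsto r!\,c_r(dp(\xi)),$$
which lies in $E$. By (1), it is nonzero for a suitable $p$.

Write $E=\mathbb C[y_1,\dots,y_n]$ with the $y_i$ homogeneous. By smoothness and reductivity, each $\partial/\partial y_i$ lifts to an invariant vector field on $V^*_{\rm reg}$. Clearing denominators gives $\vartheta_i\in D^G$ and $k\ge1$ with
$$[\vartheta_i,p]=\delta'^k\,\partial p/\partial y_i\qquad(p\in E).$$
So the annihilator of $Y$ in $E$ is stable under each $\delta'^k\partial/\partial y_i$. In the locally nilpotent case, the same holds in $\widehat E$ by continuity. The $\delta'$-saturation of the annihilator is then stable under each $\partial/\partial y_i$. If it is nonzero, it is the unit ideal, and so a power of $\delta'$ kills $Y$.

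The remaining implications are mirror versions of these. ∎

The next lemma replaces visibility. The symbol argument follows an idea of [BEG].

**Lemma 3.** *If $N\in\mathcal C$ is torsion, then every $N[U]$ is small.*

*Proof.* Choose a finite-dimensional $G$-stable generating subspace $U_0\subset N$. It is killed by an ideal $\mathfrak a\subset E$ of finite codimension. Form the $(D,D^G)$-bimodule
$$M=D\otimes_{U(\mathfrak g)}U_0,$$
using $\tau_\chi$. Then $N$ is a quotient of $M/M\mathfrak a$.

The bimodule $B=\operatorname{Hom}_G(U,M)$ is finitely generated as a right module over the noetherian ring $D^G$, by the finiteness theorem for covariants. So its left $\delta$-torsion part $B_0$ is killed by a single power of $\delta$.

We claim that $\bar B=B/B_0$ is a finitely generated $(C,E)$-bimodule. This proves the lemma: modulo the image of $B_0$, the module $\operatorname{Hom}_G(U,N)$ is then finitely generated and torsion over $C$.

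Filter $M[\delta^{-1}]$ by order of differential operators, and give $\bar B$ the induced filtration. The pullback of $M[\delta^{-1}]$ to $G/Z\times\mathfrak h_{\rm reg}$ is
$$\mathcal U\otimes D(\mathfrak h_{\rm reg}),\qquad\text{where } \mathcal U=D(G/Z)\otimes_{U(\mathfrak g)}U_0.\tag{2}$$
Here $\mathcal U$ is a homogeneous vector bundle generated over $\mathbb C[G/Z]$ by $U_0$. So the filtration pulls back to the order filtration of the second factor.

Let $U_1$ be the fibre of $\mathcal U$ at the base point; it is a quotient of $U_0$. By equivariance, restricting principal symbols to $\mathfrak h_{\rm reg}\times\mathfrak h^*$ gives an injection of $C\otimes E$-modules
$$\operatorname{gr}\bar B\hookrightarrow\mathbb C[\mathfrak h_{\rm reg}\times\mathfrak h^*]\otimes\operatorname{Hom}(U,U_1).$$

For homogeneous $p\in E$, the operator $\operatorname{ad}p$ sends $a\otimes u$ to $[p,a]\otimes u$. On symbols $s(x,\xi)$ it therefore acts by differentiation in $x$ in the direction $dp(\xi)\in\mathfrak h$. Each element of $\bar B$ is killed by all products of $r$ such operators, for some $r$. By (1), all $x$-derivatives of order $r$ of its symbol vanish. The symbol is therefore a polynomial on $\mathfrak h\times\mathfrak h^*$. Since $\mathbb C[\mathfrak h\times\mathfrak h^*]$ is finite over $C\otimes E$, the claim follows. ∎

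## 3. Proof of Theorem A

Fix $\lambda$ and write $\mathfrak m=\mathfrak m_\lambda$. An *orbit module* is a monodromic left or right $D$-module on which $\mathfrak n$ acts locally nilpotently.

Let $X$ be a right orbit module, and let $X_0$ be the subspace killed by $\mathfrak n$. Kashiwara's equivalence [HTT, §1.6] gives $X=X_0\otimes_{D(O)}D/\mathfrak nD$. Thus
$$X\otimes_DN=X_0\otimes_{D(O)}N/\mathfrak nN .$$
Lemma 1 and semisimplicity on $O$ now give the following, together with its left-right mirror.

**(T)** *Tensoring with an orbit module is exact on $\operatorname{Ind}\mathcal C$ and kills torsion modules.*

For a finitely generated right orbit module $X$, define
$$I(X)=H^0_{\mathfrak m}(X^\circ).$$
For $N\in\operatorname{Ind}\mathcal C_\lambda$, adjunction gives
$$\operatorname{Hom}_D(N,I(X))=(X\otimes_DN)^*=\operatorname{Hom}_{D(O)}(N/\mathfrak nN,\,X_0^\circ).\tag{3}$$

**Lemma 4.** *Let $X$ be a finitely generated right orbit module. Each $X[U]$ is a free $E$-module of finite rank. Moreover, there is a left orbit module $X'$, whose isotypic components are also free of finite rank over $E$, such that*
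$$I(X)\cong H^n_{\mathfrak m}(X').$$

*Proof.* Filter $X$ by $F_k=X_0D_{\le k}$, so that $F_k\mathfrak n\subset F_{k-1}$. The conormal bundle of $O$ is $G\times_Z\mathfrak h^*=O\times\mathfrak h^*$. Hence
$$\operatorname{gr}X[U]=X_0[U]\otimes\mathbb C[\mathfrak h^*],$$
with $E$ acting on the second factor. This is graded free of finite rank over $E$. So $X[U]$ has a finite $E$-basis $e_j$, with integers $d_j$, such that $F_kX[U]=\sum_je_jE_{\le k-d_j}$. Take the union of these bases over all $U$.

For each $a\in D$, all sufficiently long iterated commutators of $a$ with elements of $E$ vanish. Therefore
$$(e_jf)\,a=\sum_ke_k\,a_{kj}(f)\qquad(f\in E),$$
with each $a_{kj}$ in the Weyl algebra of $E=\mathbb C[y_1,\dots,y_n]$. This matrix has finitely many nonzero entries in each row and column, because $a$ lies in a finite-dimensional $G$-module.

Let $Q\mapsto Q^t$ be the formal transpose in that Weyl algebra. Make $X'=\bigoplus_jEe'_j$ a left $D$-module by
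$$a\,(ge'_k)=\sum_ja_{kj}^t(g)\,e'_j .$$
The action of $\mathfrak g$ is $E$-linear, and $X'=\bigoplus_U\operatorname{Hom}_E(X[U],E)$ as a $\mathfrak g$-module. So $X'$ is monodromic.

For $c\in\mathfrak n$, the homogeneous components of $c_{kj}$ have degree at most $d_j-d_k-1$. Transposition preserves degrees. If $e'_j$ is given degree $-d_j$, then $c$ strictly lowers degrees in $X'$. Degrees are bounded below in each isotypic component, so $X'$ is an orbit module.

Put $z_i=y_i-y_i(\lambda)$ and $z=z_1\cdots z_n$. The algebra $D$ acts by the same matrices on $X'[z^{-1}]$, and hence on its quotient $H^n_{\mathfrak m}(X')=\bigoplus_jH^n_{\mathfrak m}(E)e'_j$. Let $\operatorname{Res}$ denote the coefficient of $z^{-1}$. It vanishes on derivatives, so the pairing
$$X\times H^n_{\mathfrak m}(X')\to\mathbb C,\qquad\Big(\sum e_jf_j,\ \sum g_je'_j\Big)\mapsto\operatorname{Res}\sum f_jg_j$$
is $D$-balanced. The residue pairing identifies $H^n_{\mathfrak m}(E)$ with the functionals on $E$ that kill a power of $\mathfrak m$. This gives the required isomorphism. ∎

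Write $I=I(X)$. By Lemma 4, each $I[U]$ is a finite direct sum of copies of $H^n_{\mathfrak m}(E)$, the injective hull of $E/\mathfrak m$. Thus
$$I[U]\text{ is an artinian, injective (hence divisible) }E\text{-module}.\tag{4}$$

If $Y$ is an artinian $E$-module supported at $\mathfrak m$, then $Y^*$ is a finitely generated $\widehat E$-module, by Matlis duality. Write $\operatorname{cork}Y$ for its rank. This number is additive in exact sequences. If $Y$ is also a $D^G$-module, then by Lemma 2 it vanishes exactly when $Y$ is small.

**Step 1: $I$ is injective and torsion-free, and every torsion-free $N\in\mathcal C_\lambda$ embeds in some $I(X)$.**

The first two assertions follow from (3) and (T). For the last, take $X_0=(N/\mathfrak nN)^\circ$. Consider the map $N\to I(X)$ that corresponds under (3) to the identity. By Lemma 1 its kernel is torsion, hence zero.

**Step 2: $I$ is holonomic, so $I\in\mathcal C_\lambda$.**

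Choose a finite set $\Sigma$ of $G$-types such that every simple monodromic $D(O)$-module contains one of them. For a subquotient $N$ of $I$, put
$$c(N)=\sum_{U\in\Sigma}\operatorname{cork}N[U].$$
If $N$ is not torsion, then $(N/\mathfrak nN)[U]\neq0$ for some $U\in\Sigma$. Then $N[U]$ is not small, so $c(N)>0$.

Choose a finitely generated $N\subset I$ with $c(N)$ maximal. By additivity, $I/N$ is torsion. Hence $I\subset N[\delta^{-1}]$, which is holonomic by Lemma 1 and [HTT, Theorem 3.2.3].

**Step 3: $I$ has no nonzero torsion quotient.**

The isotypic components of a torsion quotient are divisible over $E$, by (4). They are small, by Lemma 3. So they are zero.

**Step 4: $H^{n-1}_{\mathfrak m}(N^\circ)$ is torsion for every $N\in\mathcal C_\lambda$.**

By the long exact sequence, we may assume that $N$ is torsion or torsion-free. Put $Y=N[U]^*$. By Lemma 2, it suffices to find a nonzero element of $\widehat E$ that kills $H^{n-1}_{\mathfrak m}(Y)$.

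If $N$ is torsion, Lemma 3 supplies such an element. If $N$ is torsion-free, then $Y$ is finitely generated over $\widehat E$, by Step 1 and (4). Choose a free submodule $Y_0\subset Y$ and $0\ne\phi\in\widehat E$ with $\phi Y\subset Y_0$. Multiplication by $\phi$ on $H^{n-1}_{\mathfrak m}(Y)$ factors through $H^{n-1}_{\mathfrak m}(Y_0)=0$.

**Step 5: $I$ is projective.**

For $N\in\mathcal C_\lambda$ and a finitely generated monodromic module $P$, consider the natural map
$$N^\circ\otimes_DP\to\operatorname{Hom}_D(P,N)^*.$$
It is an isomorphism for $P=D\otimes_{U(\mathfrak g)}U$, where both sides equal $\operatorname{Hom}_G(U,N)^*$. Both sides are right exact in $P$, and every $P$ has a presentation by finite sums of such modules. So the map is always an isomorphism. By Step 2 we may take $P=I$.

On modules of either side, $H^n_{\mathfrak m}$ is given by tensoring with the $D$-bimodule $H^n_{\mathfrak m}(D)$. Lemma 4 therefore gives, naturally in $N$,
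$$\operatorname{Hom}_D(I,N)^*\cong N^\circ\otimes_DH^n_{\mathfrak m}(D)\otimes_DX'\cong H^n_{\mathfrak m}(N^\circ)\otimes_DX'.\tag{5}$$

An exact sequence $0\to N_1\to N_2\to N_3\to0$ in $\mathcal C_\lambda$ gives an exact sequence
$$H^{n-1}_{\mathfrak m}(N_1^\circ)\to H^n_{\mathfrak m}(N_3^\circ)\to H^n_{\mathfrak m}(N_2^\circ).$$
Its terms are unions of admissible right modules, and the first is torsion by Step 4. By (T), the second arrow becomes injective after tensoring with $X'$. By (5), the map $\operatorname{Hom}(I,N_2)\to\operatorname{Hom}(I,N_3)$ is surjective.

**Step 6: conclusion.**

By Steps 1–5, every direct summand of an $I(X)$ is holonomic and satisfies both conditions of Theorem A. By Step 1, every object of $\mathcal C_\lambda$ that satisfies condition (2) is such a summand.

Take $X_0$ to be the direct sum of all simple monodromic right $D(O)$-modules. By (3), every torsion-free simple object of $\mathcal C_\lambda$ embeds in the finite length module $I(X)$. So there are finitely many such objects, say $L_1,\dots,L_s$, and their injective hulls $I_1,\dots,I_s$ are summands of $I(X)$.

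The $I_i$ are $s$ pairwise non-isomorphic indecomposable projectives of finite length, and their tops are torsion-free. They are therefore the projective covers of $L_1,\dots,L_s$, in some order.

Let $N\in\mathcal C_\lambda$ have no nonzero torsion quotient. Every simple quotient of $N$ is some $L_i$, so the images of the maps $I_j\to N$ generate $N$. Hence $N$ is a quotient of a finite sum of the $I_j$. If $N$ is projective, it is a summand of that sum. ∎

In particular, every big module in $\mathcal C_\lambda$ satisfies (4).

## 4. Harish-Chandra modules

### 4.1. Quoted results

None of the following requires visibility.

**(R1)** [BLNS, Lemmas 2.4 and 2.9, Corollary 6.10, Theorem 7.8]. The map $\operatorname{rad}$ identifies $C$ and $E$ with the two standard polynomial subalgebras of $A$. It induces
$$(D/D\mathfrak g_\chi)^G[\delta^{-1}]\cong R[\delta^{-1}]=A[\delta^{-1}].$$
Also $\operatorname{gr}A=\mathbb C[\mathfrak h\times\mathfrak h^*]^W$, so $A$ is free of finite rank as a $(C,E)$-bimodule and as an $(E,C)$-bimodule.

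**(R2)** [BE, Theorem 3.2], in the form of [BNS, (4.11)]. There is an algebra isomorphism $A\otimes_E\widehat E\cong\widehat A_\kappa(W_\lambda)_0$, where the right side is the corresponding completion of $A_\kappa(W_\lambda)$ at $0$. On $\widehat E$ it is induced by translation by $\lambda$.

**(R3)** [BNS, Lemma 7.22]. If $A_\kappa(W_\lambda)$ is not simple, then $\mathcal Q=A/A\mathfrak m$ has a nonzero torsion quotient.

**(R4)** [BEG], [Lo]; see [BNS, §§4, 10]. If $\mathcal H_q(W_\lambda)$ is semisimple, then $A_\kappa(W_\lambda)$ is simple. If $A_\kappa(W_\lambda)$ is simple, then $\operatorname{End}_A(\mathcal Q)\cong\mathcal H_q(W_\lambda)$.

For $Y\in\mathcal O(R)$ and a monodromic module $N$, reductivity and adjunction give
$$(\mathcal M\otimes_RY)^G=Y,\qquad \operatorname{Hom}_D(\mathcal M\otimes_RY,N)=\operatorname{Hom}_{D^G}(Y,N^G).\tag{6}$$
The module $\mathcal M\otimes_RY$ is admissible, and it is torsion if $Y$ is. So it has a nonzero torsion quotient if and only if $Y$ does.

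If $N\in\mathcal C$ is a subquotient of a torsion-free object, then $\ker\operatorname{rad}$ kills $N^G$, by (R1). Also $N^G$ is finitely generated over $D^G$, because $DN^G$ is finitely generated over $D$. Thus $N^G\in\mathcal O(R)$.

**Lemma 5.** *Suppose that $A_\kappa(W_\lambda)$ is simple. Then $\mathcal O_\lambda(R)$ has no nonzero torsion objects, and $R[p^{-1}]=A[p^{-1}]$ for some $p\in E\setminus\mathfrak m$.*

*Proof.* We first show that each ideal $\mathfrak a=A\delta^jA$ meets $E\setminus\mathfrak m$. By Lemma 2, applied to $A/\mathfrak a$, it contains a power of $\delta'$. Under (R2), $\delta'$ is a unit of $\widehat E$ times the dual discriminant of $W_\lambda$. The latter is a nonzero element of the simple subring $A_\kappa(W_\lambda)$.

The subspace $\mathfrak a\widehat E$ is a two-sided ideal, by ad-nilpotence, so it is the whole ring. Thus $(A/\mathfrak a)\otimes_E\widehat E=0$. By flatness $(E/(\mathfrak a\cap E))\otimes_E\widehat E=0$, and so $\mathfrak a\cap E\not\subset\mathfrak m$.

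By (R1) there is $k$ with $\delta^kA\subset R$ and $A\delta^k\subset R$. Therefore
$$A\delta^{2k+l}A\subset R\delta^lR\qquad(l\ge0).$$
Taking $l=0$ gives the second assertion. For the first, a torsion object of $\mathcal O_\lambda(R)$ is finitely generated over $C$, by (R1), so it is killed by some $\delta^l$. It is then killed by an element of $E\setminus\mathfrak m$, and hence is zero. ∎

### 4.2. Proof of Theorem B

**Part (1).** Necessity was noted after (6). Conversely, suppose that $\mathcal P$ has no nonzero torsion quotient. Theorem A gives a surjection $Q\to\mathcal M\otimes_R\mathcal P$ with $Q$ big. The induced surjection $Q^G\to\mathcal P$ splits in $\mathcal O(R)$. By (6), the original surjection splits. So $\mathcal M\otimes_R\mathcal P$ is big.

**Part (2).** Every nonzero object of $\mathcal O_\lambda(R)$ contains a nonzero vector killed by $\mathfrak m$. So (b) is equivalent to:

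(b′) *$\mathcal O_\lambda(R)$ has no nonzero torsion objects.*

Lemma 5 gives (a)⇒(b′). The implications (e)⇒(c)⇒(b) and (e)⇒(d) are immediate.

*(b′)⇒(e).* Let $Y\in\mathcal O_\lambda(R)$. By (b′), $\mathcal M\otimes_RY$ is a quotient of a big module $Q\in\mathcal C_\lambda$. So $Y$ is a quotient of $Q^G$, which is injective over $E$ by (4). Repeat this with the successive kernels. Since $E$ has global dimension $n$, dimension shifting shows that
$$\text{every object of }\mathcal O_\lambda(R)\text{ is injective over }E.\tag{7}$$
So exact sequences in $\mathcal O_\lambda(R)$ split over $E$. Hence $\operatorname{Hom}_R(R/R\mathfrak m,-)=\operatorname{Hom}_E(E/\mathfrak m,-)$ is exact. Now apply part (1) to $R/R\mathfrak m$.

*(d)⇒(a).* Suppose that (a) fails. The $R$-module $\mathcal Q$ is free of finite rank over $C$, and by (R3) it has a nonzero torsion quotient. The largest torsion-free quotient of $\mathcal M\otimes_R\mathcal Q$ has invariants $\mathcal Q$. Embed it in a big module $Q\in\mathcal C_\lambda$.

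The invariants of a simple monodromic module are zero or simple over $D^G$. Since $Q^G$ has a nonzero torsion subquotient, $Q$ has a torsion composition factor $L$ with $L^G\ne0$.

For a subquotient $N$ of $Q$, put
$$h(N)=\dim\operatorname{Hom}_D(\mathcal G_\lambda,N)=\dim\operatorname{Hom}_E(E/\mathfrak m,N^G).$$
This is the minimal number of generators of the $\widehat E$-module $(N^G)^*$, so $h(N)\geq\operatorname{cork}N^G$. Equality holds for $Q$, by (4). The inequality is strict for $L$, by Lemma 3. Since corank is additive, $h$ is not. Hence $\mathcal G_\lambda$ is not projective.

**Part (3).** Suppose that $\mathcal G_\lambda$ is semisimple. Then so are $R/R\mathfrak m$ and its image in the torsion-free module $\mathcal Q$. That image therefore maps to zero in every torsion quotient of $\mathcal Q$. It contains the generator of $\mathcal Q$, so (a) holds by (R3). If instead $\mathcal H_q(W_\lambda)$ is semisimple, then (a) holds by (R4).

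We may therefore assume (a). The element $p$ of Lemma 5 acts invertibly on $R/R\mathfrak m$ and on $\mathcal Q$. So these modules coincide and have the same endomorphisms over $R$ and over $A$. By (6) and (R4),
$$\operatorname{End}_D(\mathcal G_\lambda)\cong\mathcal H_q(W_\lambda).$$
This proves one implication.

Conversely, suppose that this algebra is semisimple. Let $L\subset\mathcal G_\lambda$ be a simple submodule; it is torsion-free by part (2). Apply formula (2) with $U_0=\mathbb C$. It shows that $\mathcal G_\lambda/\mathfrak n\mathcal G_\lambda$ is a sum of copies of one rank one $D(O)$-module, which is generated by an invariant. The nonzero submodule $L/\mathfrak nL$ therefore has nonzero invariants, and so $L^G\ne0$.

By (6), $L$ is the image of an endomorphism $f$ of $\mathcal G_\lambda$. In a semisimple algebra we can write $f=fgf$. Then $L$ is the image of the idempotent $fg$. Thus every simple submodule of the finite length module $\mathcal G_\lambda$ is a direct summand, and $\mathcal G_\lambda$ is semisimple. ∎

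### 4.3. Proof of the Corollary

Identify $V$ with $V^*$ by an invariant form. The centraliser pair of $\lambda$ gives an action of $\mathfrak g^\lambda$ on a symmetric space $V^\lambda$. Its spherical algebra is $A_\kappa(W_\lambda)$, since the parameters are the numbers $k_\alpha$. By [BLNS, Theorem 8.23], this algebra is simple exactly when the pair is robust. If the pair is not robust, Theorem B gives a nonzero torsion quotient of $\mathcal G_\lambda$, and hence of $\widetilde{\mathcal G}_\lambda$.

Suppose that the pair is robust. It suffices to show that $\widetilde{\mathcal G}_\lambda=\mathcal G_\lambda$. By [BLNS, Theorem 9.10], $D(V^\lambda)\tau(\mathfrak g^\lambda)$ is the annihilator of the invariant polynomials. So
$$M^\lambda=D(V^\lambda)/D(V^\lambda)\tau(\mathfrak g^\lambda)$$
is torsion-free over $\mathbb C[V^\lambda]$.

Regard $\widetilde{\mathcal M}=D/D\tau(\mathfrak g)$ as a module on $V^*$, where it has the same presentation. Near $(1,\lambda)$, the action map $G\times V^\lambda\to V^*$ is smooth, and its relative tangent bundle is spanned by $\mathfrak g^\lambda$. So there the pullback of $\widetilde{\mathcal M}$ is $\mathbb C[G]\otimes M^\lambda$.

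Hence the $\operatorname{Sym}V$-torsion submodule $T\subset\widetilde{\mathcal M}$ vanishes near $\lambda$. Its support is closed and $G$-stable, and misses the closed orbit $G\lambda$. So some $p\in E\setminus\mathfrak m$ acts locally nilpotently on $T$. Thus $T$ maps to zero in $\widetilde{\mathcal G}_\lambda$.

Finally, the image of $\ker\operatorname{rad}$ in $\widetilde{\mathcal M}$ is $\delta$-torsion, by (R1), and is finitely generated as a right $D^G$-module. It is therefore small as a left $D^G$-module. By Lemma 2 it lies in $T$. ∎

## 5. Proof of Theorem C

Let $\mathrm{eu}\in D^G$ be the Euler vector field. Call a monodromic module *weight-finite* if each isotypic component is a direct sum of finite-dimensional generalised eigenspaces $N[U]_\alpha$ of $\mathrm{eu}$. The restricted dual
$$N^\vee=\bigoplus_{U,\alpha}N[U]_\alpha^*$$
is an exact duality between weight-finite left and right modules.

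For $\lambda=0$, each $I(X)$ is weight-finite. Indeed, its isotypic components are
$$\bigcup_k\big(X[U]/X[U]\mathfrak m_0^k\big)^*,$$
and $X[U]$ is finitely generated over the graded ring $E$. The weights of each component lie in finitely many sets $\alpha+\mathbb N$.

### 5.1. An algebraic model

The following construction is analogous to the functors of [BE].

A module $K\in\mathcal C_\mu$ is an orbit module on $V^*$. By the mirror of Lemma 4, each $K[U]$ is free of finite rank over $C$. Put
$$J=H^0_{C_+}(K^\circ),$$
where $C_+$ is the augmentation ideal. By the mirror of Section 3, $J$ has finite length. It is projective among finitely generated monodromic right modules on which $C_+$ acts locally nilpotently. It is also weight-finite.

Put $S=J^\vee$. Then $\prod_\alpha S[U]_\alpha$ is the $C_+$-adic completion of $K[U]$. In particular $S$ is torsion-free. It has finite length, and $\mathfrak m_0$ lowers weights, so $S\in\mathcal C_0$.

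Embed $S$ in some $I(X)$. The right module $I(X)^\vee$ has finite length, and $C_+$ acts locally nilpotently on it. So the dual surjection $I(X)^\vee\to J$ splits. Hence $S$ is a summand of $I(X)$, and $S$ is big.

### 5.2. Proof of (1)

We show that $S\cong\operatorname{Sp}(K)$.

The family of dilates of $K$ is the $D(V^*\times\mathbb C^\times)$-module $K[t^{\pm1}]$ with the following action:

* an element $a\in D$ with $[\mathrm{eu},a]=ra$ acts as $t^{-r}a$;
* $t\partial_t$ acts on $t^jK$ as $j+\mathrm{eu}+\dim V$.

We use the Kashiwara–Malgrange description of nearby cycles [Ka]. Suppose that $\Lambda\subset K[t^{\pm1}]$ is a finitely generated $D[t]\langle t\partial_t\rangle$-submodule with $\Lambda[t^{-1}]=K[t^{\pm1}]$. Suppose also that $t\partial_t$ acts on $\Lambda/t\Lambda$ with a minimal polynomial whose roots have real parts in a half-open interval of length one. Then the nearby cycles are $\Lambda/t\Lambda$.

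Let $F^sK$ consist of the elements whose components in $S_\alpha$ vanish whenever $\operatorname{Re}\alpha<s$. Put
$$\Lambda=\bigoplus_{j\in\mathbb Z}t^jF^{-j}K.$$
This is a $D[t]\langle t\partial_t\rangle$-submodule, and $\Lambda[t^{-1}]=K[t^{\pm1}]$. Since each $K[U]$ is dense in its completion,
$$\Lambda/t\Lambda=\bigoplus_jF^{-j}K/F^{1-j}K\cong S$$
as $D$-modules. The endomorphism $t\partial_t$ of this holonomic module has a minimal polynomial. The real parts of its roots lie in $[\dim V,\dim V+1)$.

It remains to prove that $\Lambda$ is finitely generated. Fix $U$, and choose an integer $b$ bounding from above the real parts of the weights of $K[U]/C_+K[U]$. The weights of $K[U]/C_{\ge s-b}K[U]$ have real part less than $s$, so
$$F^sK[U]\subset C_{\geq s-b}K[U].$$
Thus $\Lambda[U]$ lies in the $C[t]$-submodule generated by $t^{-b}$ times a $C$-basis of $K[U]$. In particular it is finitely generated over $C[t]$.

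Choose a finitely generated $D[t]$-submodule $\Lambda'\subset\Lambda$ with $\Lambda'+t\Lambda=\Lambda$ and $\Lambda'[t^{-1}]=K[t^{\pm1}]$. On each isotypic component of $\Lambda/\Lambda'$, the element $t$ is both nilpotent and surjective. So $\Lambda=\Lambda'$. This proves (1).

### 5.3. Proof of (2)

If $\mathcal G_0\cong\operatorname{Sp}(\widetilde{\mathcal G}_\mu)$, then $\mathcal G_0$ is big, so $A$ is simple by Theorem B.

Conversely, let $A$ be simple and take $K=\widetilde{\mathcal G}_\mu$. Both $S$ and $\mathcal G_0$ are big. It suffices to show that they have the same top.

Let $L\in\mathcal C_0$ be simple and torsion-free. It embeds in some $I(X)$, so it is weight-finite. By (7), the artinian $E$-module $L^G$ is injective. Hence $Y=(L^G)^\vee$ is a finitely generated graded $E$-module whose completion $(L^G)^*$ is free. So $Y$ is free.

By the mirror of (3), and by (6),
$$\operatorname{Hom}(S,L)=\operatorname{Hom}(L^\vee,J)=(L^\vee\otimes_D\widetilde{\mathcal G}_\mu)^*=(Y/Y\mathfrak m_\mu)^*,$$
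$$\operatorname{Hom}(\mathcal G_0,L)=\operatorname{Hom}_E(E/\mathfrak m_0,L^G)=(Y/Y\mathfrak m_0)^*.$$
Both spaces have dimension $\operatorname{rank}Y$. So the two projective modules have the same top, and are isomorphic.

### 5.4. Proof of (3)

As a $Z$-module, $V\cong\mathfrak h\oplus\mathfrak g/\mathfrak z$. So $\varepsilon=\det_{\mathfrak z}^{-1}$. This takes values in $\{\pm1\}$ because $Z$ is reductive, and it is trivial if $Z$ is finite or connected.

By Kashiwara's equivalence, $\mathcal C_\mu$ is semisimple, with simple objects $K_\sigma$ for $\sigma$ irreducible. The normal bundle of $G\mu$ is equivariantly trivial. So, for the natural action of $G$ on $V^*$, the subspace of $K_\sigma$ killed by $\mathfrak m_\mu$ is $\operatorname{Ind}_Z^G\sigma$.

The Fourier isomorphism shifts $\tau$ by $\pm\operatorname{Tr}_V$. It therefore twists this $G$-action by $\det_V^{\pm1}$. Consequently
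$$\operatorname{Hom}(\widetilde{\mathcal G}_\mu,K_\sigma)=(\sigma\otimes\varepsilon)^Z,$$
and so $\widetilde{\mathcal G}_\mu\cong K_\varepsilon$.

If $A$ is simple and $\varepsilon=1$, part (2) gives $\mathcal G_0\cong\operatorname{Sp}(K_1)$. Conversely, suppose that such an isomorphism exists. Then $\mathcal G_0$ is big, so $A$ is simple. If $\varepsilon\neq1$, the displayed formula gives $K_1^G=0$, and hence $\operatorname{Sp}(K_1)^G=0$ by §5.1. But $\mathcal G_0^G=R/R\mathfrak m_0\neq0$. ∎

## 6. Two examples

**The sign twist is necessary.** Let $G=GL_2/\{\pm1\}$ act on pairs $(x,u)$, where $x$ is a symmetric $2\times2$ matrix and $u\in\mathbb C$, by
$$g(x,u)=(gxg^T,\ \det(g)^{-2}u).$$
Then $C=\mathbb C[f]$ with $f=u\det x$. The nonzero fibres of $f$ are single orbits, and the zero fibre consists of five orbits. So $V$ is visible, stable and polar. Here $Z=O_2/\{\pm1\}$ and $\det_V=\det$, so $\varepsilon\neq1$.

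Take $\varsigma=0$. Put $\vartheta=f\partial_f=\operatorname{rad}(\mathrm{eu})/3$ and $b(s)=s^2(s+\frac12)$. By Cayley's identity, a suitably scaled generator $\Delta$ of $E$ satisfies $\Delta f^s=b(s)f^{s-1}$. So in $R$ we have
$$f\Delta=b(\vartheta),\qquad \Delta f=b(\vartheta+1).$$

A nonzero torsion object of $\mathcal O_0(R)$ would be finite-dimensional. The two ends of a string of its $\vartheta$-eigenvalues would give two roots of $b$ that differ by a positive integer. There are no such roots, so $A$ is simple by Theorem B.

All the hypotheses of [BNS, Conjecture 12.6] therefore hold, but by Theorem C(3) its conclusion fails.

**The modules $\widetilde{\mathcal G}_0$ and $\mathcal G_0$ can differ.** Let $G=SL_r$, with $r\geq3$, act on $\mathbb C^r\oplus(\mathbb C^r)^*$, with coordinates $x_i,w_i$. This representation is visible, stable and polar, with $C=\mathbb C[\sum x_iw_i]$.

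Take $\varsigma=0$. The invariant operator
$$\eta=\sum_i(x_i\partial_{x_i}-w_i\partial_{w_i})$$
kills $C$, so it lies in $\ker\operatorname{rad}$. The generator of $D/\sum_i(D\partial_{x_i}+Dw_i)$ is killed by $\tau(\mathfrak g)$ and by $\mathfrak m_0$, but $\eta$ multiplies it by $r$. Hence $\ker\operatorname{rad}\neq(D\tau(\mathfrak g))^G$, and the surjection $\widetilde{\mathcal G}_0\to\mathcal G_0$ is not injective. This answers [BNS, Question 7.9].
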